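\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Regular black holes without topology change that obey the dominant and strong energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a smooth spacetime on $\mathbb{R}^4$ in which a static star collapses and forms an event horizon. It is globally hyperbolic with $\mathbb{R}^3$ Cauchy surfaces, it is timelike and null geodesically complete, its curvature invariants are bounded, and it is exactly Schwarzschild outside a world tube. The dominant and strong energy conditions hold at every point, and the generic condition holds as well. Hence a black hole can be regular without topology change, a Cauchy horizon, a cosmological constant or a violation of these conditions, and the trapping hypothesis of the Penrose and Hawking--Penrose theorems cannot be replaced by the presence of an event horizon. The horizon is degenerate and hides only marginally trapped spheres, and both features are forced. A variant with a positive cosmological constant satisfies all the hypotheses of Borde's theorem and has $S^3$ Cauchy surfaces, whereas the previously proposed $S^1\times S^2$ topology is incompatible with a trapped sphere in this setting.
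\end{abstract}

\maketitle

\section{Introduction and purpose of the work}

The familiar regular black holes each give up a hypothesis of the singularity theorems \cite{Penrose,HP}. Those of Bardeen and Hayward type \cite{Bardeen,Hayward,Maeda} can obey the null energy condition, but they have Cauchy horizons, and static models with a regular center violate the strong energy condition \cite{Mars,Zaslavskii}. Globally hyperbolic models with trapped surfaces \cite{Carballo,LiangLi} must violate the null curvature condition. In modified gravity the energy conditions can be kept, because the field equations supply the defocusing \cite{Borissova}. Ovalle \cite{Ovalle} records the general belief that General Relativity has no asymptotically flat regular black hole which is free of Cauchy horizons and obeys either the strong or the dominant energy condition.

The global side of the problem goes back to Borde \cite{Borde}, who showed that trapping, null convergence and completeness force a compact slice, and hence a change of topology if space is initially open. Bargue\~no \cite{Bargueno} listed the possible cores and examined the causal cost of that change. He concluded that it can be avoided by combining a Nariai core with a positive cosmological constant, so that all slices are $S^1\times S^2$. Completeness and global hyperbolicity were not proved there. Moreover, the example given has constant areal radius, so it has no Schwarzschild--de Sitter exterior.

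A black hole is defined by its event horizon, and an event horizon need not hide a trapped surface. The closest work to ours is that of Barcel\'o, Boyanov, Carballo-Rubio and Garay \cite{Barcelo}, who studied such horizons. They observed that the Cauchy horizon can disappear if the redshift function is flat to all orders at the horizon, or if space stretches indefinitely. Their analysis of the energy conditions is confined to a neighbourhood of the horizon, and they point out that these conditions usually fail at a regular center. It is also known that a conformal rescaling makes any globally hyperbolic black hole causally complete, but without control of the Ricci tensor (see \cite{Muller}).

Here we prove that none of these concessions is needed. Theorem 1 gives an asymptotically flat black hole, formed by collapse, which is globally hyperbolic and causally complete and obeys the dominant and strong energy conditions {\it everywhere}. To our knowledge it is the first such example. Theorem 2 gives a cosmological version that satisfies the hypotheses of Borde's theorem without topology change, as sought in \cite{Bargueno}.

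Two ingredients are borrowed. A region in which all spheres are marginally trapped is sourced by a cloud of strings \cite{Letelier}, and a nearly null version of it forms the bulk of the frozen star \cite{Brustein}. A throat that lengthens forever appears in the cornucopion scenario of dilaton gravity \cite{Banks}. The new step is to close such a throat with an attractive, non-singular core while keeping all the energy conditions.

Section \ref{s2} fixes the notation. Section \ref{s3} collects the restrictions that any example must respect. The geometry is built in Section \ref{s4}, its global properties are proved in Section \ref{s5}, and Section \ref{s6} discusses the scope of the result.

\section{Preliminary definitions}
\label{s2}

We use the signature $(-+++)$, the causal notation of \cite{HE}, and units in which $G_{\mu\nu}=T_{\mu\nu}$. Any cosmological term is included in $T_{\mu\nu}$.

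The {\it null curvature condition} (NCC) is $\Ric(X,X)\ge0$ for null $X$. The {\it strong energy condition} (SEC) is the same inequality for causal $X$. The {\it dominant energy condition} (DEC) is $T(X,Y)\ge0$ for future-directed causal $X,Y$. The {\it generic curvature condition} (GCC) asks that $X_{[\alpha}R_{\beta]\gamma\delta[\mu}X_{\nu]}X^\gamma X^\delta\neq0$ somewhere on each inextendible causal geodesic with tangent $X$. This holds at any point where $\Ric(X,X)\ne0$.

A closed spacelike surface is {\it trapped} if both future null expansions are negative, and {\it marginally trapped} if one vanishes and the other is negative. The {\it black hole} is $\M\setminus J^-(\mathcal{I}^+)$, and its boundary is the {\it event horizon}.

Let $g=\hat g+r^2d\Omega^2$, where $\hat g$ is a two-dimensional metric with Gauss curvature $K$. Let $H$ be the $\hat g$-Hessian of $r$ and $\Box r$ its trace, and set
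\begin{equation}
\mu=\frac{1-|\nabla r|^2}{r^2},\qquad \sigma=\mu-\frac{\Box r}{r},\qquad p=\frac{\Box r}{r}-K .
\end{equation}
The orthonormal components of the Riemann tensor are given by $K$, $H/r$ and $\mu$. If $X$ has radial part $\hat X$ and angular part $X^\perp$, the warped product formulas read
\begin{align}
\Ric(X,X)&=K\,\hat g(\hat X,\hat X)-\frac2r H(\hat X,\hat X)+\sigma|X^\perp|^2, \label{ric}\\
G&=-\frac2r\Big(H-\frac12\Box r\,\hat g\Big)-\sigma\,\hat g+p\,r^2d\Omega^2 . \label{ein}
\end{align}

\head{Lemma 1.} The SEC and the DEC hold wherever
\begin{enumerate}
\item[(a)] $H(X,X)\le0$ for every radial causal $X$,
\item[(b)] $K\le0$,
\item[(c)] $\sigma\ge|p|$.
\end{enumerate}

\head{Proof.} If $X$ is causal so is $\hat X$, and the three terms of Eq.~(\ref{ric}) are non-negative. By (a), the trace-free term of Eq.~(\ref{ein}) is a sum of two radial null dusts with non-negative densities. The remainder has $\rho=-p_\parallel=\sigma$ and $p_\perp=p$, so it obeys the DEC by (c). The DEC is preserved under sums. $\square$

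\section{Reversed singularity theorems}
\label{s3}

Like \cite{Borde,Bargueno}, we first assume completeness and ask what follows. The arguments of this section are classical, and we include them because they dictate the form of the construction.

\head{Theorem (Borde)} \cite{Borde}. A future causally simple, future null complete spacetime which obeys the NCC and contains an eventually future-trapped surface has a compact slice in the causal future of that surface.

\medskip
When there is a Cauchy surface one can say more. Part 1 below is essentially a remark in Sec.~8.2 of \cite{HE}, and part 2 is a covering argument of the kind used in \cite{GL1}.

\head{Proposition 1.} Let $\M$ be globally hyperbolic and future null complete, let it obey the NCC, and let $\mathcal{T}\subset\M$ be a trapped surface. Then:
\begin{enumerate}
\item The Cauchy surfaces are compact, and every future-inextendible causal curve enters $I^+(\mathcal{T})$.
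\item If $\mathcal{T}$ is a sphere, the Cauchy surfaces are finite quotients of $S^3$.
\end{enumerate}

\head{Proof.} By Penrose's argument \cite{Penrose}, $\partial I^+(\mathcal{T})$ is a non-empty compact achronal hypersurface without boundary. Its projection to a Cauchy surface along a timelike vector field is open and closed, hence onto. Let $t_0$ be the maximum of a Cauchy time function $t$ on $\partial I^+(\mathcal{T})$. A point with $t>t_0$ lies on a flow line that has already crossed $\partial I^+(\mathcal{T})$, so it belongs to $I^+(\mathcal{T})$. This proves part 1.

A sphere lifts to the universal cover of $\M$, which satisfies the same hypotheses. By part 1 the Cauchy surfaces of $\M$ have finite fundamental group, so they are spherical space forms by Perelman's theorem \cite{MorganTian}. $\square$

\medskip
Thus, whatever the cosmological constant, every observer eventually sees $\mathcal{T}$, and no trapped surface can lie behind an event horizon. A trapped sphere also rules out $S^1\times S^2$ Cauchy surfaces.

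\head{Proposition 2.} Let $\M$ be spherically symmetric and future null complete, and let it obey the NCC.
\begin{enumerate}
\item A radial null geodesic on which $r$ is somewhere strictly decreasing reaches $r=0$.
\item Suppose also that $\M$ has a non-compact Cauchy surface. Let $r=r_h$ be a horizon with negative ingoing expansion that bounds a static region $r>r_h$, where $|\nabla r|^2=F(r)>0$. Then $F'(r_h)=0$.
\end{enumerate}

\head{Proof.} By Eq.~(\ref{ric}), $r$ is a concave function of the affine parameter, which gives part 1. If $F'(r_h)\neq0$, then $|\nabla r|^2$ changes sign along an ingoing ray. The spheres just inside the horizon are then trapped, contradicting Proposition 1. $\square$

\medskip
So a converging ray cannot end in a Nariai or Bertotti--Robinson core. We must look for a true center behind a degenerate horizon, with no trapped surface in between.

\section{Model geometries}
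\label{s4}

Fix smooth functions $\zeta,\chi,\xi$ as follows.
\begin{itemize}
\item $\zeta$ is non-increasing, with $\zeta=1$ for $x\le1$ and $\zeta=0$ for $x\ge3/2$.
\item $\chi$ is non-decreasing, with $\chi=0$ for $x\le1/2$ and $\chi=1$ for $x\ge1$.
\item $\xi$ is even and convex, with $\xi=|x|$ for $|x|\ge1/2$ and $\xi''(0)>0$.
\end{itemize}
The function $r_0(x)=\int_0^x\zeta(s)\cos s\,ds$ is concave and non-decreasing for $x\ge0$. It equals $\sin x$ on $[0,1]$ and a constant $\ell\in(\sin1,1)$ for $x\ge3/2$. Choose $\delta>0$ with
\begin{equation}
3\delta\,\big(\max|\chi'|+\max|\chi''|\big)\le\frac1{10}, \label{delta}
\end{equation}
which implies $\delta\le1/60$, and put $r_h=\ell+\delta$. Further constants $\kappa$, $y_0$, $\varepsilon$, $D$, $\Lambda$ will be fixed in that order.

\subsection{The exterior}

The exterior metric is
\begin{equation}
g=-e^{2\psi(r)}F(r)\,dv^2+2e^{\psi(r)}dv\,dr+r^2d\Omega^2 . \label{ext}
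\end{equation}

\subsubsection{Strings and charge}

Let $b_1,b_2\ge0$ be smooth with unit integral, with $b_1$ positive exactly on $(r_h,2)$ and $b_2$ supported in $[2,3]$. For $0<\varepsilon<1$ let $b=\varepsilon^2b_1+(1-\varepsilon^2)b_2$. For $r\le D$, where $D>3$, we take
\begin{equation}
\psi=0,\qquad F(r)=\int_0^r\Big(1-\frac sr\Big)^2b(s)\,ds . \label{F}
\end{equation}
Then $F=0$ for $r\le r_h$, while $F>0$ and $F'>0$ for $r>r_h$. Since $H=\frac12F'\hat g$ and $K=-\frac12F''$, Eq.~(\ref{ein}) gives $\rho=-p_\parallel=\sigma$ and $p_\perp=p$, with
\begin{equation}
p=\frac{(rF)''}{2r}=\frac1{r^4}\int_0^rs^2b\,ds,\qquad
\sigma=\frac{1-(rF)'}{r^2}=p+\frac1{r^2}\int_r^\infty b\,ds .
\end{equation}
Thus $0\le p\le\sigma$ and $\sigma>0$, so the DEC and the SEC hold. The source is a radial electric field plus a cloud of strings. For $r\ge3$ the metric is Reissner--Nordstr\"om, $F=1-2m_0/r+q^2/r^2$, with $m_0=\int sb\,ds$ and $q^2=\int s^2b\,ds$.

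\subsubsection{Screening the charge}

Let $\eta$ be a smooth non-increasing function of $r/D$ which equals $1$ for $r\le D$, is positive for $r<2D$ and vanishes for $r\ge2D$. Let $0\le\Lambda\le q^2/(2D)^4$. For $r\ge D$ we prescribe
\begin{equation}
p_\parallel=-\eta\frac{q^2}{r^4}-(1-\eta)\Lambda,\qquad \rho=-p_\parallel+z,\qquad
z=-r\frac{d\eta}{dr}\Big(\frac{q^2}{r^4}-\Lambda\Big)\ge0 .
\end{equation}
We continue $F=1-2m(r)/r$ and $\psi$ by the Einstein equations $m'=r^2\rho/2$ and $\psi'=rz/(2F)$. With $\nu=\psi+\frac12\ln F$, these equations and the Bianchi identity give
\begin{equation}
r\nu'=\frac{2m+r^3p_\parallel}{2rF},\qquad
p_\perp=p_\parallel+\frac r2\big(p_\parallel'+z\nu'\big)=\eta\frac{q^2}{r^4}-(1-\eta)\Lambda+\frac z2(1+r\nu').
\end{equation}
On $[D,2D]$ both $\rho$ and $p_\parallel$ are $O(D^{-4})$. Hence $m=m_0+O(D^{-1})$, $F=1+O(D^{-1})$ and $r\nu'=m_0/r+O(D^{-2})$. We take $D$ so large that $F>0$ and $0<r\nu'<1$ there. Then $\rho\ge|p_\parallel|$ and $\rho\ge|p_\perp|$, which is the DEC. If $\Lambda=0$, then $p_\perp\ge0$ and $\rho+p_\parallel\ge0$, so the SEC holds too.

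For $r\ge2D$ the function $\psi$ is constant, and the metric is Schwarzschild ($\Lambda=0$) or Schwarzschild--de Sitter ($\Lambda>0$) with positive mass. We take $\Lambda=0$ until Section \ref{cosmo}.

\subsection{The path of the star}

From here on $R$ denotes the radial coordinate of Eq.~(\ref{ext}), whenever it must be distinguished from the areal radius in the core. For $R\le2$ we have $F=\varepsilon^2f$, where $f$ is given by Eq.~(\ref{F}) with $b_1$ in place of $b$. With $V=\varepsilon^2v$,
\begin{equation}
\hat g=\varepsilon^{-2}h,\qquad h=-f(R)\,dV^2+2\,dV dR .
\end{equation}
The metric $h$ does not depend on $\varepsilon$. For $R\le\ell+3\delta$ we have
\begin{equation}
f''(R)=\frac{2}{R^4}\int_0^R s\,(3s-2R)\,b_1(s)\,ds\ge0 , \label{convex}
\end{equation}
because $3s-2R\ge\ell-3\delta>0$ on the support of $b_1$.

Let $\varphi(s)$ be smooth and non-increasing, equal to $1$ for $s\le-1$ and to $e^{-s}$ for $s\ge\ln(4/3)$. Define a curve $\gamma(t)$, $t\in\mathbb{R}$, by
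\begin{equation}
R=\ell+2\delta\,\varphi(\kappa t),\qquad \dot V=\frac1{E-\dot R},\qquad E=\sqrt{f(R)+\dot R^2}>0 .
\end{equation}
It is a unit timelike curve of $h$. It starts at rest outside $r_h$, crosses $r_h$ and approaches $R=\ell$. Its outward unit normal is $\dot V\partial_V+E\partial_R$. The Hessian of $R$ is $\frac12f'h$, so the outward acceleration of $\gamma$ is
\begin{equation}
a=\frac{\ddot R+f'(R)/2}{E}.
\end{equation}
Where $\varphi<3/4$ we have $\ddot R>0$ and $f'\ge0$. Where $\varphi\ge3/4$, $f'$ has a positive lower bound and $\ddot R=O(\kappa^2)$. We fix $\kappa>0$ so small that $a>0$ everywhere. As $a$ is constant at early times and equals $\kappa$ at late times, $a\ge a_0$ for some $a_0>0$.

In Fermi coordinates based on $\gamma$, with $y$ increasing outwards,
\begin{equation}
h=-n(t,y)^2dt^2+dy^2,\qquad n(t,0)=1,\qquad n_y(t,0)=a,\qquad n_{yy}=\tfrac12f''n .
\end{equation}
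At early times $n$ and $R$ are independent of $t$. At late times $\gamma$ is a Rindler hyperbola in the flat region $R\le r_h$, and throughout that region
\begin{equation}
n=1+\kappa y,\qquad R-\ell=2\delta(1+\kappa y)e^{-\kappa t},\qquad V-V_0=\frac{(1+\kappa y)e^{\kappa t}}{4\kappa^2\delta}, \label{rindler}
\end{equation}
with $V_0$ constant. These two ends run to $V=\mp\infty$, and the rest of $\gamma$ is compact. Hence there is $y_0>0$ such that the strip $0\le y\le y_0$ is embedded, each derivative of $n$ and $R$ is bounded on it, and, using Eq.~(\ref{convex}),
\begin{equation}
1\le n\le2,\qquad n_y\ge a_0,\qquad n_{yy}\ge0,\qquad \ell<R<\ell+3\delta,\qquad R_y>0 . \label{strip}
\end{equation}

\subsection{The core}

Let $3\varepsilon\le y_0$, and rescale $t=\varepsilon\tau$, $y=\varepsilon x$. For $\tau\in\mathbb{R}$ and $0\le x<3$ we define
\begin{equation}
g=-N^2d\tau^2+dx^2+r^2d\Omega^2,\qquad
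N=n\big(\varepsilon\tau,\varepsilon\xi(x)\big),\qquad
r=r_0(x)+\chi(x)\big[R(\varepsilon\tau,\varepsilon x)-\ell\big]. \label{core}
\end{equation}
Near $x=0$ the spatial metric is that of the unit three-sphere and $N$ is smooth and even in $x$, so $x=0$ is a smooth center. For $x\ge3/2$ the metric coincides with the exterior metric.

We call $x\le2$ the {\it core} and $\mathcal{S}=\{x=2\}$ its {\it surface}. Being timelike, $\mathcal{S}$ is a graph $R=R_s(v)$, $v\in\mathbb{R}$. Joining the core to the region $R\ge R_s(v)$ of Eq.~(\ref{ext}) gives a smooth spacetime $\M\simeq\mathbb{R}^4$.

\head{Lemma 2.} For small $\varepsilon$ the core satisfies conditions (a)--(c) of Lemma 1, with $\sigma>0$, and its curvature components are bounded in the frame adapted to Eq.~(\ref{core}).

\head{Proof.} All estimates are uniform in $\tau$. In the frame $e_0=N^{-1}\partial_\tau$, $e_1=\partial_x$,
\begin{equation}
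H_{00}=\frac1N\Big(\frac{r_\tau}{N}\Big)_\tau-\frac{N_x}{N}r_x,\qquad
H_{01}=\Big(\frac{r_\tau}{N}\Big)_x,\qquad H_{11}=r_{xx},\qquad K=-\frac{N_{xx}}{N}. \label{hess}
\end{equation}
By Eq.~(\ref{strip}), $N_x=\varepsilon n_y\xi'\ge0$ and $N_{xx}=\varepsilon n_y\xi''+\varepsilon^2n_{yy}\xi'^2\ge0$. So (b) holds and $K=O(\varepsilon)$. Note also that the Hessian of $r_0(x)$ is diagonal with entries $-N_xr_0'/N$ and $r_0''$, and is therefore negative semidefinite. We check (a) in three zones.

{\it Zone $0<x\le1/2$.} Here $r=r_0$, so (a) holds.

{\it Zone $1/2\le x\le1$.} By Eqs.~(\ref{delta}) and (\ref{strip}), for small $\varepsilon$,
\begin{equation}
r_x=\cos x+\chi'(R-\ell)+O(\varepsilon)\in[0.5,\,0.99],\qquad
H_{11}=-\sin x+\chi''(R-\ell)+O(\varepsilon)\le-\tfrac13 .
\end{equation}
Each $\tau$-derivative brings a factor $\varepsilon$, and $N_x/N\ge\varepsilon a_0/2$. Hence
\begin{equation}
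H_{00}\le-\tfrac14a_0\varepsilon+O(\varepsilon^2),\qquad H_{01}=O(\varepsilon),\qquad
H_{00}H_{11}-H_{01}^2\ge\tfrac1{12}a_0\varepsilon-O(\varepsilon^2)>0 .
\end{equation}
So $H$ is negative definite.

{\it Zone $1\le x\le2$.} Here $\hat g$ is exactly the exterior two-metric and $r=r_0+R-\ell$. Thus $H$ is the Hessian of $r_0$ plus $\frac12F'(R)\hat g$. Both terms are non-positive on causal vectors.

For (c) we use
\begin{equation}
\sigma-|p|\ge\mu-2\max\Big(\frac{\Box r}{r},0\Big)-|K| .
\end{equation}
In the first zone $\mu=1$ and $\Box r/r=-1+(N_x/N)\cot x=-1+O(\varepsilon)$, since $\xi'\cot x$ is bounded. In the other two zones $\sin\frac12\le r\le1.05$ and $|\nabla r|^2\le r_x^2\le0.99^2$, so $\mu\ge1/100$. There also $H_{00}=O(\varepsilon)$ and $H_{11}\le O(\varepsilon^2)$, so $\Box r=H_{11}-H_{00}\le O(\varepsilon)$. Therefore $\sigma-|p|\ge1/100-O(\varepsilon)>0$. The same formulas bound $K$, $H/r$ and $\mu$. $\square$

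\medskip
The energy conditions extend to the center by continuity. The delicate zone is the second one, where the collapse is switched on. There the errors caused by the time dependence are of order $\varepsilon^2$, while the acceleration of $\gamma$ provides a margin of order $\varepsilon$.

\section{Regular black holes without topology change}
\label{s5}

\subsection{The asymptotically flat case}

\head{Theorem 1.} There is a smooth, spherically symmetric spacetime $\M\simeq\mathbb{R}^4$ such that:
\begin{enumerate}
\item The DEC, the SEC and the GCC hold, and every scalar polynomial in the Riemann tensor is bounded.
\item $\M$ is globally hyperbolic, with Cauchy surfaces $\mathbb{R}^3$.
\item Every timelike or null geodesic is complete to the future and to the past.
\item $\M$ is exactly Schwarzschild outside a world tube of fixed radius, and it is a static star without horizons in the past of some outgoing light cone.
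\item $\M$ contains a black hole with non-empty interior, whose event horizon has constant area at late times.
\end{enumerate}
A constant rescaling gives the Schwarzschild mass any positive value.

\head{Proof.} We use the spacetime of Section \ref{s4} with $\Lambda=0$. The DEC and the SEC were established there. The curvature invariants are bounded in the core by Lemma 2. In the exterior they are continuous functions of $r\ge\ell$ that decay at infinity.

\head{Step 1: global hyperbolicity.} In the core $1\le N\le2$, so a radial light ray goes between the center and $\mathcal{S}$ in a time $\Delta\tau\le2$. In the exterior the ingoing rays are $v=\mathrm{const}$, and all of them meet $\mathcal{S}$. The outgoing rays obey $dr/dv=e^\psi F/2$, which is non-negative and bounded. Followed forwards, they exist for all $v$ and cannot re-enter the core, since $\mathcal{S}$ is timelike. Followed backwards, they meet $\mathcal{S}$, because at early times $R_s$ is a constant larger than $r_h$ and $e^\psi F$ has a positive lower bound for $r\ge R_s$.

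Through each point there thus pass an outgoing ray that left the center at some time $\tau=u$ and an ingoing ray that reaches it at some time $\tau=w$. Along each outgoing ray $w$ increases strictly from $u$ to $\infty$. So $(u,w)$ is a double null chart which identifies $\M/SO(3)$ with the whole half-plane $u\le w$. In the core $w-u\le4$. In the exterior $w$ is an increasing function of $v$, and $w\to\infty$ exactly when $v\to\infty$.

On a future-directed causal curve, $u$ and $w$ are non-decreasing and $u+w$ is strictly increasing. Hence $\M$ has a time function, and no future- or past-inextendible causal curve stays in a compact set. If $u+w$ were bounded on such a curve, then $u$ and $w$ would both be bounded, which is impossible. The level sets of $u+w$ are therefore Cauchy surfaces, and they are copies of $\mathbb{R}^3$. We also see that $w\to\infty$ on future-inextendible causal curves and $u\to-\infty$ on past-inextendible ones.

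For $u_0$ sufficiently negative, the region $u\le u_0$ meets the core only at times when $\gamma$ is at rest. It is then part of a static spacetime with a regular center, complete spatial slices and a lapse bounded away from zero. This proves items 2 and 4.

\head{Step 2: the event horizon.} The surface $\mathcal{S}$ starts at $r>r_h$ and tends to $r=\ell<r_h$. It crosses $r_h$ only once, because where $F=0$ the radius decreases strictly along timelike curves. Let $u_h$ label the outgoing ray through the crossing. Rays with $u<u_h$ leave the core where $F>0$ and escape to $r=\infty$. Rays with $u\ge u_h$ leave it where $F=0$ and keep a constant radius from then on.

The set $\mathcal{B}=\{u\ge u_h\}$ contains its own causal future, and $r$ is bounded on it. So $\mathcal{B}=\M\setminus J^-(\mathcal{I}^+)$. The event horizon is $u=u_h$, and outside the core its area is $4\pi r_h^2$. This proves item 5.

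\head{Step 3: completeness.} Let $c(\lambda)$ be a causal geodesic with $g(\dot c,\dot c)=-k$, $k\in\{0,1\}$, and angular momentum $J$. Towards the past it eventually stays in $u\le u_0$. There the conserved Killing energy bounds both the rate of change of the static time and the spatial speed, so $c$ is past complete.

Suppose now that $c$ is future inextendible with $\lambda<\lambda_*<\infty$. By Step 1, $w\to\infty$. We derive a contradiction in each of two cases.

{\it Case 1: $u<u_h$ along $c$.} Then $w-u\to\infty$, so $c$ eventually stays in the exterior, with $r>r_h$. Put $A=e^{2\psi}F$ and $P=e^\psi\dot r$. The energy $\mathcal{E}=A\dot v-P$ is a positive constant, and
\begin{equation}
P^2=\mathcal{E}^2-A\Big(k+\frac{J^2}{r^2}\Big),\qquad
A\dot v=\mathcal{E}+P,\qquad (\mathcal{E}-P)\,\dot v=k+\frac{J^2}{r^2}. \label{geo}
\end{equation}
Since $\dot r$ is bounded, $r$ has a finite limit $r_*\ge r_h$. If $r_*>r_h$, the second equation bounds $\dot v$. If $r_*=r_h$, then $P^2\to\mathcal{E}^2$. As $r$ approaches $r_h$ from above, $P\to-\mathcal{E}$, and the third equation bounds $\dot v$. Either way $v$ is bounded, and so is $w$.

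{\it Case 2: $c$ enters $\mathcal{B}$.} For large $w$, Eq.~(\ref{rindler}) extends the coordinates $(\tau,x)$ from the core to all of $\mathcal{B}$. The metric has the form (\ref{core}), now with $x$ unbounded and
\begin{equation}
N=1+\kappa\varepsilon\,\xi(x),\qquad r=r_0(x)+2\delta\,\chi(x)(1+\kappa\varepsilon x)e^{-\kappa\varepsilon\tau}. \label{late}
\end{equation}
As $N$ is independent of $\tau$, the geodesic equation for $\mathcal{E}=N^2\dot\tau$ is
\begin{equation}
\dot{\mathcal{E}}=-\frac{J^2r_\tau}{r^3},\qquad r_\tau=-\kappa\varepsilon\,\chi\,(R-\ell).
\end{equation}
In $\mathcal{B}$ we have $|r_\tau|\le3\kappa\varepsilon\delta$, and $r_\tau=0$ unless $r\ge\sin\frac12$. So $\dot{\mathcal{E}}$ is bounded, and $\mathcal{E}$ stays bounded as $\lambda\to\lambda_*$. Since $N\ge1$ and $c$ is causal, $\dot\tau\le\mathcal{E}$ and $|\dot x|\le\mathcal{E}$. Hence $\tau$ and $x$ are bounded, and so is $w$. This proves item 3.

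\head{Step 4: the generic condition.} Let $J\ne0$. By the SEC and Eq.~(\ref{ric}), $\Ric(\dot c,\dot c)\ge\sigma J^2/r^2$, which is positive for $r<2D$. If $c$ avoids that region, it lies in Schwarzschild spacetime, where the radial null directions are the only non-generic causal directions.

A radial null geodesic passes through the center, and near it $\Ric(\dot c,\dot c)>0$ because $H_{11}<0$ and $H_{00}\le0$. On the central world line $\Ric(e_0,e_0)=3N_{xx}/N>0$.

Any other radial timelike geodesic has a point with $r>0$ in the static region $u\le u_0$. In the static frame $H$ is diagonal, and $H_{00}+H_{11}\le0$ by the NCC. Moreover $H_{00}<0$: it equals $-N_xr_x/N$ in the core, where $N_x,r_x>0$, and $-F\nu'$ in the exterior, where $\nu'>0$. Hence the angular tidal acceleration $H(\dot c,\dot c)/r$ is non-zero. This completes item 1. $\square$

\head{Corollary.} The Penrose and Hawking--Penrose theorems become false if their trapping hypothesis is replaced by the existence of an event horizon, or of a marginally trapped sphere. This remains so if one also assumes the DEC and asymptotic flatness.

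\head{Proof.} The spacetime of Theorem 1 satisfies the other hypotheses of both theorems and is causally complete. Its spheres with $R_s(v)<r\le r_h$ are marginally trapped. $\square$

\medskip
By Proposition 1, $\M$ has no trapped surface of any shape. The outgoing cones between the core and the horizon are totally geodesic, which is the type of rigidity that Galloway and Ling found for complete spacetimes with weakly trapped surfaces \cite{GL2}.

Equation (\ref{late}) describes the final state. As $\tau\to\infty$ the core settles to a static star, the horizon recedes to $x=\infty$, and the throat between them tends to a portion of $\mathbb{R}^{1,1}\times S^2$. This is the Pleba\'nski--Hacyan geometry \cite{PH}, the borderline between the Nariai and Bertotti--Robinson cores of \cite{Bargueno}. It is compatible with Proposition 2 because ingoing rays cross the throat and reach the center.

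\subsection{Borde's hypotheses without topology change}
\label{cosmo}

\head{Theorem 2.} There is a smooth, globally hyperbolic and causally geodesically complete spacetime with $S^3$ Cauchy surfaces which obeys the DEC, contains trapped spheres, and contains two black holes with Schwarzschild--de Sitter exterior. In particular, it satisfies all the hypotheses of Borde's theorem and has no topology change.

\head{Proof.} Take $\Lambda>0$ in Section \ref{s4}. Then $F$ has a single simple zero $r_c>2D$. The Kruskal extension across $r_c$ consists of two static regions, a past region and a future region with $r>r_c$, and the horizons, which meet at a bifurcation sphere. Fill each static region with a copy of the geometry built for $r\le2D$, and call the resulting sets $r<r_c$ the two {\it patches}. The DEC holds everywhere, and the spheres of the past region are trapped.

Steps 1 and 2 give a chart $(u,w)$ on each patch, with the past cosmological horizon at $u=-\infty$ and the future one at $w=\infty$, $u<u_h$. Each patch contains a black hole $u\ge u_h$, from which no signal reaches $r=\infty$.

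Let $\Sigma$ be the union of the bifurcation sphere and the two hypersurfaces $u+w=0$. It is an achronal topological three-sphere that separates the spacetime. Consider a future-inextendible causal curve starting to the past of $\Sigma$. While it is in the closed past region, it is confined to a compact Kruskal rectangle. While it is in a patch with $u+w\le0$, both $u$ and $w$ are bounded. Neither set can imprison it, so it reaches $\Sigma$. The time-reversed argument is identical. Hence $\Sigma$ is a Cauchy surface, and the spacetime is in particular causally simple.

A causal geodesic can pass from one of the four regions to another at most twice. If one of its ends has finite affine length and stays in a patch, Step 3 gives a contradiction unless $r\to r_c$. So an incomplete end would lie in the region $r>2D$ of the Kruskal extension. This cannot happen, because the horizons there are regular and bifurcate, and Eq.~(\ref{geo}) gives $|\dot r|=O(r)$ at large $r$. $\square$

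\medskip
The trapped spheres belong to the contracting cosmological phase, and the topology is spherical. By Proposition 1, they could not have been placed inside the black holes, and the topology could not have been $S^1\times S^2$.

\section{Final comments and conclusions}
\label{s6}

An event horizon can form from a regular static star with no singularity, Cauchy horizon or change of topology, while the dominant and strong energy conditions hold everywhere. This strengthens the final conclusion of \cite{Bargueno}: the existence of regular black holes without topology change is now proved, and it needs no cosmological constant. It also corrects the mechanism proposed there, since the Nariai core must be replaced by a throat that ends at a true center. The belief recorded in \cite{Ovalle} is true for black holes that contain trapped surfaces, by Penrose's theorem, and false for black holes defined by their event horizon. There is no conflict with \cite{Mars,Zaslavskii}, because our spacetime is not static.

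The result has three limitations. First, the source is defined by the Einstein tensor. Outside the core it consists of strings, an electric field and a screening shell, but we have not derived the core from a matter Lagrangian. Second, we have proved completeness only for causal geodesics, which are those relevant to the singularity theorems. Third, we make no claim of stability. Any perturbation that creates a trapped surface in the spacetime of Theorem 1, while preserving the NCC and global hyperbolicity, makes it incomplete. The example should therefore be seen as a threshold configuration, and by Propositions 1 and 2 this is unavoidable.

Collapse to an extremal horizon is known to occur for the Einstein--Maxwell--charged scalar field system \cite{KehleUnger}. It remains open whether a matter model of that kind can also produce a complete interior.

\end{document}
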